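\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bfg}{\mathbf{g}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\rep}{rep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
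\numberwithin{equation}{section}

\begin{document}
\title{Acyclic dominance regions are polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the dominance regions which parametrize the pointed bases of a cluster algebra.
These are defined by one condition for each seed, and have been determined in rank two and in affine type.
For skew-symmetric cluster algebras of arbitrary acyclic type, we prove that the dominance region of every rational point is a convex polytope, and that it is cut out by finitely many rank two families of seeds.
This follows from a finiteness theorem for the real Schur roots of a wild quiver.
The fractal set on which these roots accumulate contributes only finitely many extreme rays to the relevant convex hulls, and each of these rays comes from a generalized Kronecker subcategory.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
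\tableofcontents

\section{Introduction}

Let $\tB=(b_{ij})$ be a $p\times n$ extended exchange matrix with linearly independent columns, whose top square submatrix $B$ is skew-symmetric.
The associated upper cluster algebra generally carries several canonical bases, among them the generic, triangular, and theta bases.
Each element of such a basis has a leading Laurent monomial in every seed.
Under mutation in direction $k$, the exponent $\lambda$ of this monomial changes by the rule
\begin{equation}\label{eq:eta}
\lambda'_k=-\lambda_k,\qquad \lambda'_i=\lambda_i+[b_{ik}]_+\lambda_k+b_{ik}[-\lambda_k]_+\quad(i\neq k),
\end{equation}
where $[a]_+=\max(a,0)$.
Iterating this rule attaches to any $\lambda\in\RR^p$ a vector $\lambda_t$ for each seed $t$.
Set
\[
\cP_{\lambda,t}:=\{\mu\in\RR^p : \mu_t\in\lambda_t+\tB_t\RR^n_{\geq0}\},
\qquad
\cP_\lambda:=\bigcap_t\cP_{\lambda,t}.
\]
The set $\cP_\lambda$ is the \newword{dominance region} of $\lambda$ \cite{RuS23}.

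These regions measure how far a canonical basis is from being unique.
Assuming a green-to-red sequence exists, Qin described all bases whose leading exponents obey \eqref{eq:eta} \cite[Theorem 1.2.1]{Qi24}.
They are obtained from any one of them by adding to the element labeled by $\lambda$ a linear combination of those labeled by the other points of $\cP_\lambda\cap(\lambda+\tB\mathbb{Z}^n)$.
Dominance regions also restrict which theta functions can occur in a product \cite{RS26}.

The classification of such bases thus comes down to the problem of describing $\cP_\lambda$.
Rupel and Stella solved it in rank two, where the regions are polygons, in general with irrational vertices \cite{RuS23}.
Reading, Rupel, and Stella solved it in affine type, where they are points or segments \cite{RRS25}.
In both cases the $\bfg$-vectors of cluster variables accumulate on at most two rays.
In wild type of higher rank they accumulate on a fractal, and to our knowledge it has been open whether $\cP_\lambda$ admits any finite description.
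We show that it does for every acyclic quiver.

\begin{theorem}\label{thm:polytope}
Let $B$ be mutation equivalent to an acyclic matrix and let $\lambda\in\mathbb{Q}^p$.
Then $\cP_\lambda$ is a convex polytope.
\end{theorem}

The irrational polygons of \cite{RuS23} show that finitely many seeds cannot suffice to cut out $\cP_\lambda$.
Our second result says that rank two is the only source of this phenomenon.
Call the set of seeds obtained from a given one by mutating in two fixed directions a \newword{rank two family}.

\begin{theorem}\label{thm:families}
Under the same hypotheses, $\cP_\lambda$ is the intersection of the sets $\cP_{\lambda,t}$ as $t$ ranges over finitely many seeds and finitely many rank two families.
\end{theorem}

The labels of basis elements are integral, so they are all covered by these statements.
We do not treat irrational $\lambda$, or matrices which are only skew-symmetrizable.

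\subsection*{Convex hulls of real Schur roots}
Let $Q$ be an acyclic quiver with $n$ vertices and Euler form $\br{-,-}$.
Non-initial cluster variables correspond to exceptional representations of $Q$, whose dimension vectors are the real Schur roots.
To a representation $V$ we attach the convex piecewise linear function
\[
f_V(v):=\max_{N\subset V}\br{v,\underline{\dim}\,N},\qquad v\in\RR^n.
\]
Its value on the dimension vector of an exceptional representation $E$ is $\dim\Hom(E,V)$.
A \newword{Kronecker vector} is a nonzero, nonnegative, isotropic vector in the plane spanned by an exceptional pair.

\begin{theorem}\label{thm:roots}
For every representation $V$ there is a finite set $Y$ of real Schur roots and Kronecker vectors with the following property.
Every real Schur root $v$ can be written as $v=\sum_{y\in Y}a_y y$, with $a_y\geq0$, in such a way that $f_V(v)=\sum_{y\in Y}a_yf_V(y)$.
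\end{theorem}

The fractal nature of the set of Schur roots was exhibited by Derksen and Weyman \cite{DW02}, and the accumulation rays of real Schur roots were studied by Paquette \cite{Pa15}.
Theorem~\ref{thm:roots} says that this complexity disappears when one takes convex hulls inside the domains of linearity of $f_V$.
The proof is an induction on rank.
We produce an explicit finite list of exceptional representations, depending only on $Q$ and $\dim V$, and show that each exposed ray of such a hull is perpendicular to one of them.

\subsection*{Organization}
In Section~\ref{sec:stability}, we translate dominance into inequalities indexed by exceptional representations and collect the facts we need about stability.
In Section~\ref{sec:limit}, we use the Weyl group to show that an extreme accumulation ray is perpendicular to some exceptional representation.
In Section~\ref{sec:kronecker}, we bound this representation and prove Theorem~\ref{thm:roots}.
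In Section~\ref{sec:regions}, we deduce Theorems~\ref{thm:polytope} and~\ref{thm:families}.

\section{Dominance and stability}\label{sec:stability}

In this section we express dominance regions in terms of the functions $f_V$.
We then describe these functions near a rigid representation.

\subsection{Recollections on quiver representations}
Modules are finite-dimensional complex representations of $Q$, and $\Ext$ means $\Ext^1$.
We use the same letter for a module and for its dimension vector, and $\dim M$ is the total dimension.
We set $q(v)=\br{v,v}$ and $(v,w)=\br{v,w}+\br{w,v}$.
The Auslander--Reiten translation is $\tau$, and the Coxeter transformation $\Phi$ is defined by $\br{v,\Phi w}=-\br{w,v}$.
A vector is \newword{sincere} if all its coordinates are positive.
Two rigid modules are \newword{compatible} if their direct sum is rigid.

A rigid module has an open orbit, so it is determined by its dimension vector.
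A general module of a given dimension vector is a direct sum of indecomposables with no extensions between different summands.
Each summand is exceptional or has an imaginary root as its dimension vector.
If $E$ is exceptional and $\Ext(E,M)=\Ext(M,E)=0$, then $E$ is a summand of a general module of dimension $E+M$ \cite{Ka82}.

\begin{proposition}[{\cite[Theorem 5.4]{Sc92}, \cite{CB96}}]\label{prop:generic}
For a general pair of modules $(M,V)$ of given dimension vectors,
\[
\dim\Hom(M,V)=f_V(M)=\max_{N\subset M}\br{M/N,V}.
\]
For arbitrary $V$ we have $f_V(d)=\lim_{s\to\infty}\frac1s\dim\Hom(M_s,V)$, where $M_s$ is general of dimension $sd$.
In particular, $f_V(M)=\dim\Hom(M,V)$ whenever $M$ is rigid.
\end{proposition}

An \newword{exceptional subcategory} $\cA$ is the closure of an exceptional sequence under kernels, cokernels, and extensions.
We use the following facts from \cite{GL91,Sc91,CB93}.
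The category $\cA$ is equivalent to the representations of an acyclic quiver, whose number of vertices is the \newword{rank} of $\cA$.
Its inclusion in $\rep Q$ has both adjoints.
The perpendicular categories $\cA^\perp$ and ${}^\perp\cA$, defined by the vanishing of both $\Hom$ and $\Ext$, are exceptional of complementary rank.
The summands of a basic rigid module can be ordered into an exceptional sequence.
If $X$ and $N\in X^\perp$ are exceptional, then at most one of $\Hom(N,X)$ and $\Ext(N,X)$ is nonzero.
We write $\RR\cA$ and $\Cone(\cA)$ for the subspace and the cone spanned by the objects of $\cA$, and $\Phi_\cA$ for its Coxeter transformation.

Let $\Pi$ be an exceptional subcategory of rank two with $m\geq2$ arrows.
Its exceptional modules form two \newword{Kronecker sequences}, one preprojective and one preinjective.
In such a sequence $X_0,X_1,\dots$ consecutive terms are compatible, with $(X_k,X_{k+1})=m$.
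There is an almost split sequence in $\Pi$ with end terms $X_{k\pm1}$ and middle term $X_k^m$.
The rays of the $X_k$ converge to the ray of a Kronecker vector $y$, which we call a limit of the sequence, and all Kronecker vectors arise in this way.
We have $\Phi_\Pi y=\kappa y$ with $\kappa>0$.
If $m=2$, the two sequences have the same limit ray and $\kappa=1$.
If $m\geq3$, the two limit rays are distinct and irrational, and $(y,X_k)>0$.

For a basic rigid module $R$, let $\pi_R:\RR^n\to\RR R^\perp$ be the projection along the span of the summands of $R$.
It satisfies $\br{v,N}=\br{\pi_Rv,N}$ for $N\in R^\perp$.
The indecomposable rigid objects of the cluster category are the exceptional modules and the shifted indecomposable projectives $P_i[1]$.
We give $P_i[1]$ the class $-P_i$; it is compatible with the rigid modules which vanish at $i$.

\begin{proposition}[\cite{Ja15,As21}]\label{prop:reduction}
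The map $\pi_R$ induces a bijection from the indecomposable rigid objects which are compatible with $R$, and are not summands of $R$, to the indecomposable rigid objects of the cluster category of $R^\perp$.
This bijection preserves and reflects compatibility.
\end{proposition}

We refer to the inverse bijection as \newword{lifting}.

A module $N$ is \newword{$v$-semistable} if $\br{v,N}=f_N(v)=0$ \cite{Ki94}.
The $v$-semistable modules form an abelian category, whose simple objects are the \newword{$v$-stable} ones.
Among the submodules of $V$ at which the maximum $f_V(v)$ is attained, there is a least one $V^-$ and a greatest one $V^+$.
The quotient $V_v:=V^+/V^-$ is $v$-semistable, and the other maximizers correspond to its semistable submodules \cite{BKT14}.
If $v=R$ is rigid, the semistable modules are the objects of $R^\perp$, so the stable ones are exceptional.
In this case $V^-$ is generated by $R$, and $V/V^+$ is cogenerated by $\tau R$ \cite{BST19}.

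For $S$ exceptional, we call $\Cone({}^\perp S)$ a \newword{real wall}.
By Proposition~\ref{prop:generic}, it consists of those $v\geq0$ for which $S$ is $v$-semistable.
Taking $S$ injective gives the facets of the positive orthant.

\subsection{The dominance inequalities}
For a polynomial $F$ in $n$ variables, let $F[\lambda]$ be the maximum of $\sum_{i\le n}\lambda_ie_i$ over the exponents $e$ of $F$.
Tropical polynomials of this kind are studied in \cite{Fe23,Ca23}.
Let $\bfg_x\in\mathbb{Z}^n$ and $F_x$ be the $\bfg$-vector and the $F$-polynomial of a cluster variable $x$.
The following statement holds for any choice of initial seed.

\begin{proposition}\label{prop:ineq}
Let $\mu=\lambda+\tB\beta$ with $\beta\in\RR^n$.
Then $\mu_t=\lambda_t+\tB_t\beta_t$ for every seed $t$, where the coordinate of $\beta_t$ at a cluster variable $x$ of $t$ is
\begin{equation}\label{eq:beta}
\beta_x=\bfg_x\cdot\beta+F_x[\lambda]-F_x[\mu].
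\end{equation}
In particular, $\cP_\lambda=\{\lambda+\tB\beta:\beta_x\geq0\text{ for all }x\}$, and this set is convex.
\end{proposition}

\begin{proof}
Substituting into \eqref{eq:eta} and the rule for matrix mutation gives $\mu'=\lambda'+\tB'\beta'$, where $\beta'_j=\beta_j$ for $j\ne k$ and
\begin{align*}
\beta_k+\beta'_k&=\sum_{j\le n}[b_{jk}]_+\beta_j+[-\lambda_k]_+-[-\mu_k]_+\\
&=\min\Big([-\lambda_k]_++\sum_{j\le n}[b_{jk}]_+\beta_j,\ \ [\lambda_k]_++\sum_{j\le n}[-b_{jk}]_+\beta_j\Big).
\end{align*}
This is the exchange relation in the semifield $(\RR,+,\min)$, with cluster $\beta$ and coefficients $y_k=-\lambda_k$.
The rule \eqref{eq:eta} is the corresponding mutation of coefficients, and $\hat y_k=-\mu_k$.
So \eqref{eq:beta} is the separation formula \cite[Corollary 6.3]{FZ07} evaluated in this semifield.
The last claims hold because each $\tB_t$ is injective and each $\beta_x$ is a concave function of $\beta$.
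\end{proof}

Now let $B$ be acyclic, and choose $Q$ so that $b_{ij}=\br{S_i,S_j}-\br{S_j,S_i}$, where the $S_i$ are the simple modules.
Cluster variables correspond to indecomposable rigid objects, the initial ones to the $P_i[1]$, and clusters correspond to maximal compatible sets \cite{BMRRT06,CK06}.
For an exceptional module $E$ we have $\bfg_E\cdot\beta=-\br{\beta,E}$, and the coefficients of $F_E$ are the Euler characteristics of the quiver Grassmannians of $E$ \cite{CK06,DWZ10}.
A vertex of the convex hull of the dimension vectors of submodules is attained by a single submodule.
So this convex hull is the Newton polytope of $F_E$.

\begin{lemma}\label{lem:reciprocity}
For $\lambda\in\mathbb{Z}^n$ there is a module $V$ such that $F_E[\lambda]=\lambda\cdot E+f_V(E)$ for every exceptional module $E$.
\end{lemma}

\begin{proof}
The dimension vectors of the indecomposable injectives form a unitriangular matrix.
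We can therefore write $-\lambda\cdot v=\br{v,d-I}$, where $d$ is a dimension vector and $I$ is a sum of injectives at vertices outside the support of $d$.
Then
\[
F_E[\lambda]-\lambda\cdot E=\max_{N\subset E}\big(\br{E/N,d}-\br{E/N,I}\big).
\]
There are countably many rigid modules, so we may choose $V$ of dimension $d$ such that Proposition~\ref{prop:generic} applies to $(M,V)$ for all rigid $M$.
Since $\br{E/N,I}\geq0$, the maximum above is at most $\dim\Hom(E,V)=f_V(E)$.

Let $\bar E=E/E'$ be the largest quotient of $E$ supported on the support of $d$.
It is rigid, since $\Hom(E',\bar E)=0$ and $\Ext(E,\bar E)=0$.
The function $\br{-,I}$ vanishes on its quotients.
So the maximum is at least $\dim\Hom(\bar E,V)=\dim\Hom(E,V)$.
\end{proof}

\subsection{Stars of rigid modules}
The following sets are the nonnegative parts of the neighborhoods considered by Asai \cite{As21}.
The \newword{star} of a rigid module $R$ is the rational polyhedral cone
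\[
\St(R):=\{v\geq0:\ \br{v,R/N}\geq0\text{ for all }N\subset R,\ \ \br{v,N}\leq0\text{ for all }N\subset\tau R\}.
\]
By Proposition~\ref{prop:generic}, a dimension vector lies in $\St(R)$ exactly when some module $M$ of that dimension has $\Ext(M,R)=\Ext(R,M)=0$.
For $E$ exceptional, its \newword{open star} is
\[
\St^\circ(E):=\St(E)+\RR_{>0}E.
\]
Stars and open stars computed in an exceptional subcategory are thus contained in those computed in $\rep Q$.

\begin{lemma}\label{lem:star}
Let $E$ be exceptional and let $R$ be basic and rigid.
\begin{enumerate}
\item The set $\St^\circ(E)$ is open in $\RR^n_{\geq0}$, and every other point of $\St(E)$ lies on a real wall.
\item If $d\in\St^\circ(E)$ is a dimension vector, then $E$ is a summand of a general module of dimension $sd$ for some $s>0$.
In particular, $E$ is a summand of every rigid module in $\St^\circ(E)$.
\item Suppose $E$ is a summand of $R$, and $v\in\St(E)$ is a linear combination of the summands of $R$.
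Then the coefficient of $E$ is nonnegative.
\item For any module $V$, with $V^-$ taken with respect to $R$, and any $v\in\St(R)$, we have
\[
f_V(v)=\br{v,V^-}+\max\{\br{v,N}:N\subset V_R,\ N\in R^\perp\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The defining inequalities for nonzero quotients of $E$ and nonzero submodules of $\tau E$ are strict at $v=E$.
If $v\in\St^\circ(E)$, they are therefore strict at $v-\epsilon E$ for small $\epsilon>0$, and this vector is positive on the support of $E$.
Openness follows.
Conversely, a sincere $v$ at which all these inequalities are strict lies in $\St^\circ(E)$.
So any other point of $\St(E)$ is not sincere, or has $E_v\neq0$, or has $(\tau E)_v\neq0$.
The module $E_v=E/E^-$ is rigid because $\Hom(E^-,E_v)=0$, and dually $(\tau E)_v$ is rigid.
Their indecomposable summands are exceptional and $v$-semistable.

(2) For suitable $s$, the vector $sd-E$ is a dimension vector in $\St(E)$.

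(3) Otherwise we could add to $v$ a positive multiple of $E$ which cancels this coefficient, together with large multiples of the other summands.
By openness we would get a rigid module in $\St^\circ(E)$ without the summand $E$, contradicting (2).

(4) The function $\br{v,-}$ is nonnegative on modules generated by $R$ and nonpositive on modules cogenerated by $\tau R$.
So it does not decrease when a submodule $U\subset V$ is replaced by $(U+V^-)\cap V^+$.
A submodule $N\subset V_R$ has $N^-=0$, and the function does not decrease when $N$ is replaced by $N^+\in R^\perp$.
\end{proof}

\section{Limit rays}\label{sec:limit}

We now introduce the cones whose extreme rays we wish to control.
It is convenient to replace the accumulation rays of real Schur roots by a set which visibly restricts to exceptional subcategories.

Let $\cI$ be the set of nonzero $v\geq0$ which satisfy $q(v)=0$ and lie in no open star.
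Let $\cT$ be the union of $\cI$ and the rays spanned by exceptional modules.
By Lemma~\ref{lem:star}(1,2), any accumulation ray of pairwise distinct real Schur roots lies in $\cI$.
Hence $\cT$ is closed and contains all Kronecker vectors.
If $\cA$ is an exceptional subcategory, then $\cT\cap\Cone(\cA)$ is contained in the analogous set for $\cA$.

Fix a module $V$.
A \newword{cell} is one of the finitely many cones $C=\{v\geq0:f_V(v)=\br{v,N}\}$ with $N\subset V$.
A point $v\geq0$ with $V_v=0$ lies in exactly one cell, and this cell is a neighborhood of $v$ in $\RR^n_{\geq0}$.
Write $\Gamma_C$ for the convex cone generated by $\cT\cap C$; it is closed.
The goal of this section is the following.

\begin{proposition}\label{prop:offwall}
Let $Q$ be connected with $n\geq3$.
If $y\in\cI$ spans an extreme ray of some $\Gamma_C$, then $y$ lies on a real wall.
\end{proposition}

\subsection{The imaginary cone}
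Let $W$ be the Weyl group of $Q$, with simple roots $\alpha_i$ and simple reflections $s_i$.
Set
\[
\cZ:=\{v\in\RR^n: gv\geq0\text{ for all }g\in W\}.
\]
This closed, convex, $W$-invariant cone contains the positive imaginary roots.
The reduction procedure below is a standard tool in its study; see \cite[Chapter 5]{Ka90} and \cite{Dy19}.

Let $v\in\cZ$, and let $\cA$ be an exceptional subcategory with simple objects $T_1,\dots,T_r$.
To \newword{reduce $v$ along $\cA$}, run cyclically through the indices $i$, and reflect the current vector $v'$ in the real root $T_i$ whenever $(v',T_i)>0$.
The resulting vectors are nonnegative and decreasing, so they converge to some $v_\infty\in\cZ$ with $q(v_\infty)=q(v)$.
We have $(v_\infty,T_i)\leq0$ for all $i$, with equality if the reflection in $T_i$ is used infinitely often.
Taking $\cA=\rep Q$ shows that $q\leq0$ on $\cZ$.
Applying this to a sum, we get
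\begin{equation}\label{eq:neg}
(y,z)\leq0\qquad\text{for all isotropic }y,z\in\cZ.
\end{equation}

\begin{lemma}\label{lem:Z}
Every $v\geq0$ which lies in no open star belongs to $\cZ$.
If moreover $v$ lies on no real wall, then $gv$ is sincere for all $g\in W$.
\end{lemma}

\begin{proof}
Suppose $gv$ has a negative coordinate.
Approximate $v$ by nonnegative rational vectors, and decompose general modules whose dimensions are multiples of these.
All summands remain positive under $g$, except for exceptional modules in a finite set depending only on $g$.
So one module $E$ of this set occurs, along a subsequence, with normalized multiplicity at least some $\epsilon>0$.
Then $v-\epsilon E\in\St(E)$, which proves the first claim.

Now suppose $v$ is sincere and $(gv)_j=0$.
For small $s>0$, the argument above places $v-sg^{-1}\alpha_j$ in one of finitely many stars.
Hence $v$ lies in one of them, and it is on a real wall by Lemma~\ref{lem:star}(1).
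\end{proof}

\begin{lemma}\label{lem:propagate}
Let $Q$ be connected and wild, and let $y,w\in\cI$ satisfy $(y,w)\geq0$.
If $w$ lies on a real wall, then so does $y$.
\end{lemma}

\begin{proof}
By \eqref{eq:neg} we have $(y,w)=0$.
Suppose $y$ lies on no real wall, so that every vector in $Wy$ is sincere.
We will repeatedly use that the radical of $(-,-)$ contains no nonzero nonnegative vector.
We first establish the following claim.
\begin{itemize}
\item[$(*)$] A nonzero isotropic $z\in\cZ$ which is orthogonal to some $y'\in Wy$ is not orthogonal to any imaginary root.
\end{itemize}

Reduce $y'$ along $\rep Q$.
The limit $y'_\infty$ is isotropic, so it is orthogonal to the simple roots in its support.
If it were nonzero, its support would therefore be proper, and a neighboring vertex $j$ would have $(y'_\infty,\alpha_j)<0$.
Then $s_j$ would be used only finitely often, and the $j$-th coordinate of $y'_\infty$ would be positive, which is absurd.
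So $y'_\infty=0$, and every $s_j$ is used infinitely often.

Apply the same reflections to $z$, and let $y''$, $z''$ be the current vectors.
Whenever $s_i$ is used, \eqref{eq:neg} gives
\[
0\geq(s_iy'',z'')=-(y'',\alpha_i)(z'',\alpha_i),
\]
so that $(z'',\alpha_i)\geq0$.
Thus the vectors $z''$ decrease and their support stabilizes.
If this support were proper, a neighboring vertex $j$ would have $(z'',\alpha_j)<0$ from then on, and $s_j$ would never be used again.
Hence $z$ is sincere, and the same applies to every vector in $Wz$.
A positive imaginary root is conjugate to a root $\gamma$ with $(\gamma,\alpha_i)\leq0$ for all $i$.
Such a $\gamma$ is not orthogonal to any sincere vector, and $(*)$ follows.

Now let $w\in\Cone(\cA)$ with $\cA={}^\perp S$, and reduce $y$ along $\cA$ to a limit $z$.
We have $z\neq0$, since $y-z\in\Cone(\cA)$ and $y\notin\Cone(\cA)$.
We show that $z$ is orthogonal to a vector in $Wy$, and also to the simple objects $T_j$ of $\cA$ for $j$ in a set $J$ which is not of finite type.
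The subcategory generated by these $T_j$ contains an indecomposable module with $q\leq0$, so this will contradict $(*)$.

If the reduction does not terminate, let $J$ index the reflections used infinitely often.
They generate an infinite group, and $(z,T_j)=0$ for $j\in J$.
A sufficiently late term of the reduction differs from $z$ by a combination of these $T_j$, so it is orthogonal to $z$.

If it terminates, then $z=gy$ with $g$ in the Weyl group of $\cA$, and $(z,z)=0$.
Lemma~\ref{lem:Z}, applied in $\cA$, gives $gw\in\Cone(\cA)$.
Let $J$ be the support of $gw$ in $\cA$.
It is not of finite type, because $q(gw)=0$.
Since $(z,gw)=0$ and all $(z,T_j)\leq0$, we have $(z,T_j)=0$ for $j\in J$.
\end{proof}

\subsection{Vectors of positive norm}
Define the \newword{distance} between exceptional modules using the graph whose edges are the compatible pairs.

When $n\geq3$, the form $q$ is positive definite on some plane.
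Indeed, the adjacency matrix of the graph on any three vertices has trace zero, and its largest eigenvalue is its spectral radius.
So two of its eigenvalues are nonpositive.

\begin{lemma}\label{lem:positive}
Let $E$ be exceptional and let $d\in\St(E)$ be a dimension vector with $q(d)>0$.
Then $d$ is a nonnegative combination of exceptional modules at distance at most $n$ from $E$.
\end{lemma}

\begin{proof}
If $n\leq2$, a general module of dimension $d$ is rigid, and its summands are compatible with $E$.

If $n\geq3$, choose a rational positive definite plane containing $d$ and intersect it with $\St(E)$.
This expresses $d$ as a nonnegative combination of dimension vectors $d'$ on the boundary of $\St(E)$, each with $q(d')>0$.
By Lemma~\ref{lem:star}(1), $d'\in\Cone(\cA)$ for some $\cA$ of rank $n-1$.
By Lemma~\ref{lem:Z} in $\cA$, it lies in the open star in $\cA$ of some exceptional module $E'$.
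This $E'$ is compatible with $E$, by Lemma~\ref{lem:star}(2) and because $d'\in\St(E)$.
Now apply induction to $E'$ and $d'$ in $\cA$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:offwall}]
If $Q$ is Dynkin then $\cI$ is empty.
If $Q$ is affine it has an exceptional regular module, since $n\geq3$, and this module is $y$-semistable.
So let $Q$ be wild.

Let $\cE_0$ be the set of exceptional modules $E$ with $V_E\neq0$, and let $\cE_j$ be the set of those at distance at most $j$ from $\cE_0$.
The stable factors of $V_E$ are exceptional of dimension at most $\dim V$.
So $\cE_0$ is contained in finitely many real walls.

We claim that any $z\in\cI$ in the closure of $\bigcup_{E\in\cE_j}\St(E)$ lies on a real wall.
Write $z=\lim v_k$ with $v_k\in\St(E_k)$ and $E_k\in\cE_j$.
If some $E_k$ repeats infinitely often, apply Lemma~\ref{lem:star}(1).
Otherwise the rays of the $E_k$ accumulate at some $w\in\cI$.
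This $w$ lies on a real wall, by the previous paragraph if $j=0$ and by induction if $j>0$.
Since $(v_k,E_k)\geq0$ we have $(z,w)\geq0$, and Lemma~\ref{lem:propagate} proves the claim.

Suppose $y$ lies on no real wall.
Then it has an open neighborhood $U\subset\RR^n_{>0}$ which misses the star of every module in $\cE_n$.
As $(y,-)\neq0$, we may assume that $U^+=U\cap\{q>0\}$ is connected.
By Lemma~\ref{lem:Z}, each $v\in U^+$ lies in $\St^\circ(E)$ for some $E\notin\cE_n$.
Lemma~\ref{lem:star}(4) shows that $V_v=0$, and that $v$ lies in the same cell as every exceptional module at distance at most $n$ from $E$.
This cell $C'$ is independent of $v$ by connectedness.
By Lemma~\ref{lem:positive} and the density of rational points, $U^+\subset\Gamma_{C'}$.

Finally, a positive definite plane contains a vector $\xi\neq0$ with $(y,\xi)=0$.
For small $s>0$, both vectors $y\pm s\xi$ lie in $U^+$.
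So $C'$ is the only cell containing $y$, and $y$ is not extreme in $\Gamma_{C'}$.
\end{proof}

We end this section with a way of producing points of $\cI$.

\begin{lemma}\label{lem:lift}
Let $R$ be basic and rigid, and let $z\neq0$ span an accumulation ray of distinct real Schur roots of $R^\perp$.
Then there is $w\in\cI\cap\St(R)$ with $\pi_Rw=z$.
\end{lemma}

\begin{proof}
Lift a sequence of exceptional modules whose rays converge to that of $z$.
All but finitely many of the lifts are modules.
Let $w$ span an accumulation ray of these.
Then $w\in\cI\cap\St(R)$ and $\pi_Rw\in\RR_{\geq0}z$.
If $\pi_Rw$ were zero, Lemma~\ref{lem:star}(3) would make $w$ a nonnegative combination of the summands of $R$, and then $q(w)>0$.
So we may rescale $w$.
\end{proof}

\section{Kronecker vectors}\label{sec:kronecker}

By Proposition~\ref{prop:offwall} and induction on rank, the isotropic extreme rays of $\Gamma_C$ will be spanned by Kronecker vectors.
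In general there are infinitely many such rays, and we must discard almost all of them.
To do so, we attach to each Kronecker vector a rigid module, and use it to construct competing points of $\cI$.

\subsection{The rigid module of a Kronecker sequence}
Fix a Kronecker sequence $(X_k)$ in a subcategory $\Pi$ with $m\geq2$ arrows, and assume that its limit $y$ is sincere.
The module $R$ below records the second monomial in the exchange relation between $X_{k-1}$ and $X_{k+1}$.
Its description by a kernel and a cokernel is the usual one in the cluster category (cf.~\cite{BMRRT06,CK06}).

\begin{proposition}\label{prop:R}
There are a basic rigid module $R=E_1\oplus\cdots\oplus E_r$, a partition $[1,r]=J^+\sqcup J^-$, and nonzero rational linear functions $\rho_j$ on $\RR\Pi$ such that, with $\pi=\pi_R$, the following hold.
\begin{enumerate}
\item The module $R\oplus X_k\oplus X_{k+1}$ is basic and rigid for all large $k$.
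\item For every $a\in\RR\Pi$,
\[
a=\pi a+\sum_{j\in J^+}\rho_j(a)E_j=\Phi^{-1}\pi\Phi_\Pi a+\sum_{j\in J^-}\rho_j(a)E_j.
\]
\item The map $\pi$ is an isometry from $\RR\Pi$ onto $\RR\cK$, where $\cK$ is a block of $R^\perp$.
\item We have $(y,E_j)\geq\rho_j(y)\geq0$ for all $j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $0\to A\to X_k^m\to A'\to0$ be almost split in $\Pi$.
For $X\in\Pi$, both $\Hom(X,A)$ and $\Hom(X,\tau A')$ are naturally dual to $\Ext(A',X)$.
The resulting isomorphism between them is induced by a map $\phi:A\to\tau A'$.
Let $K$, $I$, and $L$ be its kernel, image, and cokernel.
If $X$ is a projective generator of $\Pi$, then $\Ext(X,A)=\Ext(X,\tau A')=0$.
The long exact sequences for $\Hom(X,-)$ then give $K,L\in\Pi^\perp$.

For $N\in\Pi^\perp$ we have $\Ext(A,N)=\Ext(N,\tau A')=0$.
So $K$ is projective and $L$ is injective in $\Pi^\perp$.
Since $y$ is sincere, $L$ has no summand which is injective in $\rep Q$.
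Thus $L':=\tau^{-1}L$ has dimension vector $\Phi^{-1}L$, and it is a quotient of $A'$ lying in ${}^\perp\Pi$.

Vanishing of $\Ext$ passes to submodules in the first argument and to quotients in the second.
Using $K\subset A\subset X_k^m$ and $X_k^m\twoheadrightarrow A'\twoheadrightarrow L'$, we see that $K$ and $L'$ are rigid, that both are compatible with each of $A$, $X_k$, $A'$, and that $\Ext(K,L')=0$.
Moreover $\Hom(K,\tau A')=0$ and $\Ext(K,I)=0$.
So $\Hom(K,L)=0$, that is, $\Ext(L',K)=0$.
Thus $K\oplus L'$ is rigid.
The modules $K$ and $L'$ have no common summand, since $\Hom(L',A)=0$.

Only finitely many indecomposables can occur as summands of $K$ and $L'$.
Choose an infinite set of values of $k$ for which these summands are always the same, say $(E_j)_{j\in J^+}$ for $K$ and $(E_j)_{j\in J^-}$ for $L'$.
This defines $R$.
Its star is convex and contains infinitely many $X_k$, so it contains $X_k$ for all large $k$.
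This proves (1).

For the chosen $k$, the module $I$ lies in $R^\perp$, being a quotient of $A$ and a submodule of $\tau A'$.
Hence
\[
\pi A=I=A-K,\qquad A'=\Phi^{-1}I+L',\qquad A=\Phi_\Pi A'.
\]
The vectors $A$ span $\RR\Pi$, as do the vectors $A'$, so (2) follows by linearity.
Each $\rho_j$ is positive on infinitely many $X_k$.
It is therefore nonzero, and $\rho_j(y)\geq0$.

Since $y\in\St(R)$, both $\br{E_j,y}$ and $\br{y,E_j}$ are nonnegative.
The two formulas in (2) give $\br{E_j,y}\geq\rho_j(y)$ for $j\in J^+$ and $\br{y,E_j}\geq\rho_j(y)$ for $j\in J^-$.
This proves (4).

For $a,b\in\RR\Pi$ we have $\br{\pi a,\pi b}=\br{a,\pi b}=\br{a,b}$, because $E_j\in\Pi^\perp$ for $j\in J^+$.
By Proposition~\ref{prop:reduction}, the vectors $\pi X_k$ for large $k$ form the tail of a Kronecker sequence in a subcategory $\cK\subset R^\perp$ with $m$ arrows.
By (2), $\br{\pi a,N}=-\br{N,\pi\Phi_\Pi a}$ for all $N\in R^\perp$.
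So if $N$ is simple in $R^\perp\cap\cK^\perp$ and $X$ is simple in $\cK$, then $\br{N,X}=0$, and hence $\Hom(N,X)=\Ext(N,X)=0$.
It follows that $R^\perp$ is the product of $\cK$ and $R^\perp\cap\cK^\perp$.
\end{proof}

We write $\bar y:=\pi y$, which is a Kronecker vector of $\cK$.
For $m=2$, the next lemma is close to the description by Paquette and Weyman of the perpendicular category of an isotropic Schur root \cite{PW18}.

\begin{lemma}\label{lem:stable}
If a $y$-stable module $N$ is not exceptional, then $m=2$ and the dimension vector of $N$ is a multiple of the null root of $\cK$.
\end{lemma}

\begin{proof}
If $\br{-,N}$ vanished on $\RR\Pi$, then $N$ would be $X_k$-stable for large $k$, hence exceptional.
So $y$ spans the kernel of a nonzero rational function on $\RR\Pi$, and this forces $m=2$.
Let $D_\zeta$, for $\zeta\in\mathbb{P}^1$, be the simple regular objects of $\Pi$.
Both $D_\zeta$ and $\tau D_\zeta$ are $y$-semistable, and $\Hom(D_\zeta,\tau D_\zeta)$ is one-dimensional.

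Since $q(N)\leq0$, there are infinitely many non-isomorphic $y$-stable modules $N'$ with the same dimension vector as $N$.
None of them lies in $\Pi^\perp$.
The $D_\zeta$ are the cokernels of a pencil of maps between the indecomposable projectives of $\Pi$, and a pencil of maps between nonzero vector spaces has a non-invertible member.
So $N'\notin D_\zeta^\perp$ for some $\zeta$.
As $\br{D_\zeta,N'}=0$, there are then nonzero maps $D_\zeta\to N'\to\tau D_\zeta$.
By stability the first is surjective and the second is injective.
Thus $\zeta$ determines $N'$, and we may choose $N'$ so that $\zeta$ avoids any given finite set.

Since $y\in\St(R)$, we may therefore assume that $D_\zeta$ has no extensions with $R$ in either direction.
Then $N'\in R^\perp$.
A $\bar y$-stable object in a block other than $\cK$ is simple in $R^\perp$, hence exceptional.
So $N'\in\cK$, and $\br{\bar y,N'}=0$ gives the claim.
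\end{proof}

\subsection{A finite list of walls}
Call an exceptional subcategory \newword{small} if its simple objects have dimension at most $\dim V$.
Let $\cL$ be the finite set consisting of
\begin{itemize}
\item the indecomposable injective modules;
\item the exceptional modules of dimension at most $\dim V$;
\item the simple objects of $\cS\cap\cA^\perp$ and of $\cS\cap{}^\perp\cA$, for all small subcategories $\cA\subsetneq\cS$.
\end{itemize}

\begin{proposition}\label{prop:list}
Let $Q$ be connected with $n\geq3$.
If a real Schur root or a Kronecker vector $y$ spans an exposed ray of $\Gamma_C$, then some module in $\cL$ is $y$-semistable.
\end{proposition}

\begin{proof}
Suppose not.
Then $y$ is sincere and $V_y$ has no exceptional stable factor.

Assume first that $y$ is an exceptional module $E$.
Then $V_E=0$, so $\St(E)\subset C$ by Lemma~\ref{lem:star}(4).
Lift an indecomposable projective of $E^\perp$ together with its shift.
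The two lifts are modules, because $E$ is sincere, and their sum is a multiple of $E$.
So $E$ is not extreme.

From now on $y$ is a Kronecker vector, and we use the notation of Proposition~\ref{prop:R}.
We have $r\geq1$, since $\cK$ is not a block of $\rep Q$.
Let $\ell$ be a linear function which vanishes at $y$ and is positive on $\Gamma_C\setminus\RR y$, and set $h=(y,-)$.
By \eqref{eq:neg},
\begin{equation}\label{eq:test}
h(w)\leq0<\ell(w)\qquad\text{for all }w\in(\cI\cap C)\setminus\RR y.
\end{equation}
By Lemma~\ref{lem:stable}, each $\br{E_j,-}$ vanishes on the stable factors of $V_y$.
Hence $C$ contains a neighborhood of $y$ in the subspace
\[
\Lambda:=\operatorname{span}(y,E_1,\dots,E_r).
\]
We will also use the following observation: if $f_V$ is linear on a segment, and a nontrivial initial part of the segment lies in $C$, then the whole segment lies in $C$.

\smallskip
\emph{Step 1: the subcategory $\cK$ is small.}
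If $V_y\neq0$, this follows from Lemma~\ref{lem:stable}.
So let $V_y=0$, in which case $C$ is a neighborhood of $y$.
If $m=2$, the two Kronecker sequences of $\Pi$ approach $y$ from opposite sides, and $y$ is not extreme.
Hence $m\geq3$.
The ray of $y$ is then irrational, so $h(E_j)\geq\rho_j(y)>0$ for all $j$.

Both $h$ and $\ell$ vanish at $y$ and are positive at $X_k$ for large $k$.
So there is $c>0$ such that $\psi=ch-\ell$ vanishes on $\RR\Pi$.
By \eqref{eq:test}, $\psi$ is negative on $(\cI\cap C)\setminus\RR y$.

Fix $j$.
Since $h(E_j)>0$, the integers $(X_k,E_j)$ tend to infinity.
Let $\epsilon_k>0$ be the smaller root of
\[
q(X_k-\epsilon E_j)=1-\epsilon(X_k,E_j)+\epsilon^2,
\]
so that $\epsilon_k\to0$.
For large $k$, the vector $X_k-\epsilon_kE_j$ is positive and isotropic, and it lies in the plane of the compatible pair $X_k,E_j$.
It is therefore a Kronecker vector.
It lies in $C$ and is not a multiple of $y$.
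Thus $\psi$ is negative on it, which means that $\psi(E_j)>0$.

Let $\bar y'$ span the other isotropic ray in $\Cone(\cK)$.
By Lemma~\ref{lem:lift} there is $y'\in\cI\cap\St(R)$ with $\pi y'=\bar y'$.
Lemma~\ref{lem:star}(3), applied to $R\oplus X_k\oplus X_{k+1}$, gives $y'\in\RR\Pi+\sum_j\RR_{\geq0}E_j$.
So $\psi(y')\geq0$, and hence $y'\notin C$.
Therefore $f_V$ is not linear on the segment $[y,y']$.

As $v$ moves along this segment, $\br{v,-}$ has constant sign on each simple object of $\cK$, and it vanishes on the other blocks of $R^\perp$.
By Lemma~\ref{lem:star}(4), both simple objects of $\cK$ must then be composition factors of $V_R$.
So $\cK$ is small.

\smallskip
\emph{Step 2: removing one summand of $R$.}
Fix $i$, and set $R_i=\bigoplus_{j\neq i}E_j$ and $\cW_i=R_i^\perp$.
We claim that $\cK$ is a Serre subcategory of $\cW_i$ containing $V_{R_i}$, and that $\rho_i(y)>0$.

Let $\cS$ be the Serre subcategory of $\cW_i$ generated by $\cK$ and $V_{R_i}$.
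It is small by Step~1.
Suppose $\cS\neq\cK$.
Proposition~\ref{prop:R}(2) gives, for $N'\in\cW_i$,
\[
\br{y,N'}=\begin{cases}\br{\bar y,N'}&\text{if }i\in J^-;\\ -\kappa\br{N',\bar y}&\text{if }i\in J^+.\end{cases}
\]
Let $N\in\cL$ be a simple object of $\cS\cap\cK^\perp$ in the first case, and of $\cS\cap{}^\perp\cK$ in the second.
The right-hand side vanishes for $N'=N$ and is nonpositive for $N'\subset N$.
By Lemma~\ref{lem:star}(4), applied to $N$ and $R_i$, the module $N$ is $y$-semistable.
This is contrary to our assumption, so $\cS=\cK$.

If $m\geq3$, then $\rho_i(y)>0$ by irrationality.
Let $m=2$.
For $a\in\RR\Pi$ and $N\in\cW_i$, Proposition~\ref{prop:R}(2) gives
\begin{equation}\label{eq:rho}
\br{\pi a,N}+\br{N,\pi\Phi_\Pi a}=\pm\rho_i(a)\br{E_i,N}.
\end{equation}
Suppose $\rho_i(y)=0$.
Then $(\bar y,N)=0$ for all $N\in\cW_i$.
Since $\cK$ corresponds to a full subquiver of the quiver of $\cW_i$, it must then be a block of $\cW_i$.
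The left side of \eqref{eq:rho} vanishes for $N$ in the other blocks, and the right side vanishes for $N\in\cK$.
This is impossible, because $\rho_i\neq0$ and $\pi_{R_i}E_i\neq0$.

\smallskip
\emph{Step 3: the contradiction.}
For each $i$, Proposition~\ref{prop:R}(2) gives
\[
\pi_{R_i}\big(y-\rho_i(y)E_i\big)=\begin{cases}\bar y&\text{if }i\in J^+;\\ \kappa\,\Phi_{\cW_i}^{-1}\bar y&\text{if }i\in J^-.\end{cases}
\]
In both cases this vector spans an accumulation ray of real Schur roots of $\cW_i$, namely of the $\pi X_k$ or of their inverse translates in $\cW_i$.
Lemma~\ref{lem:lift} and Lemma~\ref{lem:star}(3) therefore yield a vector
\[
w_i=y-\rho_i(y)E_i+\sum_{j\neq i}c_{ij}E_j\ \in\ \cI\cap\St(R_i),\qquad c_{ij}\geq0.
\]
It is not a multiple of $y$, since $\rho_i(y)>0$.

On $\cK$ we have $\br{w_i,-}=\br{y,-}$ and $\br{E_i,-}=0$.
By Step~2 and Lemma~\ref{lem:star}(4) applied to $R_i$, the function $f_V$ is linear on the segments $[y,w_i]$ and $[y,E_i]$.
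These segments lie in $\Lambda$, so $w_i$ and $E_i$ belong to $C$.
In particular $\ell(E_i)>0$.
Also $h(E_i)\geq\rho_i(y)>0$.

Choose $i$ so that $c'=\ell(E_i)/h(E_i)$ is as large as possible.
The function $c'h-\ell$ vanishes at $y$ and at $E_i$, and is nonnegative at every $E_j$.
It is therefore nonnegative at $w_i$, which contradicts \eqref{eq:test}.
\end{proof}

We can now prove Theorem~\ref{thm:roots}, in a form suited to induction.

\begin{theorem}\label{thm:T}
There is a finite set $Y$ of real Schur roots and Kronecker vectors such that every $v\in\cT$ can be written as $v=\sum_{y\in Y}a_yy$, with $a_y\geq0$ and $f_V(v)=\sum_{y\in Y}a_yf_V(y)$.
\end{theorem}

\begin{proof}
We argue by induction on $n$.
We may assume that $Q$ is connected.
Indeed, $f_V$ is additive over the components of $Q$, and the nonzero components of a vector in $\cI$ again lie in $\cI$ by Lemma~\ref{lem:Z}.
It suffices to show that each $\Gamma_C$ is generated by finitely many real Schur roots and Kronecker vectors.
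For $n\leq2$ this is clear, since every ray of $\cT$ is of one of these two kinds.

Let $n\geq3$, and let $\cA$ be an exceptional subcategory of rank $n-1$.
Let $V'\in\cA$ be the image of $V$ under the right adjoint of the inclusion.
By Proposition~\ref{prop:generic}, $f_V$ agrees on $\Cone(\cA)$ with the function $f_{V'}$ computed in $\cA$.
Let $Y_\cA$ be the set provided for $V'$ by the inductive hypothesis.
If $v\in\cT\cap C\cap\Cone(\cA)$, the additivity of $f_V$ forces every element of $Y_\cA$ occurring in the expression of $v$ to lie in $C$.
So if $v$ is extreme in $\Gamma_C$, it is a multiple of an element of $Y_\cA$.

Together with Proposition~\ref{prop:offwall}, this shows that every extreme ray of $\Gamma_C$ is spanned by a real Schur root or a Kronecker vector.
By Proposition~\ref{prop:list}, every exposed ray is then spanned by an element of the finite set $\bigcup_{S\in\cL}Y_{{}^\perp S}$.
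The cone $\Gamma_C$ has a compact base, so its exposed rays are dense among its extreme rays by Straszewicz's theorem \cite[Theorem 18.6]{Ro70}.
Hence they generate $\Gamma_C$.
\end{proof}

\section{Dominance regions}\label{sec:regions}

We return to the inequalities of Proposition~\ref{prop:ineq}, with $B$ acyclic and $\lambda$ integral.
Let $V$ be the module which Lemma~\ref{lem:reciprocity} attaches to the first $n$ coordinates of $\lambda$.

For rational $\beta$ we can also apply that lemma to a multiple of $\mu=\lambda+\tB\beta$.
It shows that $E\mapsto F_E[\mu]$ is the restriction of a convex, positively homogeneous function $\varphi_\mu$ on $\RR^n$.
So \eqref{eq:beta} becomes
\begin{equation}\label{eq:betaE}
\beta_E=-\br{\beta,E}+\lambda\cdot E+f_V(E)-\varphi_\mu(E).
\end{equation}
The functions $\beta\mapsto\beta_E/\dim E$ are Lipschitz with a common constant, since the exponents of $F_E$ lie between $0$ and $E$.
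Let $y$ be the limit of a Kronecker sequence $(X_k)$, normalized so that its coordinates sum to $1$.
Then
\[
\beta_y:=\lim_{k\to\infty}\frac{\beta_{X_k}}{\dim X_k}
\]
exists for all $\beta\in\RR^n$.
For rational $\beta$ it is given by the right side of \eqref{eq:betaE} evaluated at $y$.

\begin{lemma}\label{lem:PL}
All but finitely many of the $X_k$ are cluster variables of seeds in a single rank two family.
The function $\beta\mapsto\beta_y$ is the minimum of finitely many affine functions.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:R} to the full subquiver on the support of $y$.
Let $R'$ be the sum of the lifts of the indecomposable projectives in the blocks of $R^\perp$ other than $\cK$.
For large $k$, the module $R\oplus R'\oplus X_k\oplus X_{k+1}$ is tilting over this subquiver.
Adding the initial cluster variables at the remaining vertices gives a cluster.
Consecutive clusters of this form share $n-1$ elements, and all of them share $n-2$.
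So they are obtained from one seed $t$ by mutating in two fixed directions.

The $F$-polynomial of $X_k$ with respect to $t$ is therefore that of an exceptional representation of a generalized Kronecker quiver.
Such a representation is stable \cite[Theorem 6.1]{Sc92}, so its Newton polygon has at most three vertices.
By \eqref{eq:beta} with initial seed $t$, the number $\beta_{X_k}$ is the minimum of at most three affine functions of $\beta_t$.
The map $\beta\mapsto\beta_t$ is piecewise affine with finitely many pieces.
So the concave functions $\beta\mapsto\beta_{X_k}/\dim X_k$ are minima of a bounded number of affine functions.
Their coefficients are bounded by \eqref{eq:beta}, and we conclude by passing to a convergent subsequence.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:polytope} and~\ref{thm:families}]
The maps \eqref{eq:eta} are positively homogeneous, so we may assume $\lambda$ is integral.
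Suppose first that $B$ is acyclic, and let $Y$ be as in Theorem~\ref{thm:T}, with its Kronecker vectors normalized as above.
Given an exceptional module $E$, write $E=\sum a_yy$ as in that theorem.
For rational $\beta$, equation \eqref{eq:betaE} and the convexity of $\varphi_\mu$ give
\[
\beta_E\geq\sum_{y\in Y}a_y\beta_y.
\]
By continuity this holds for all $\beta$.
Conversely, if $\beta_E\geq0$ for every $E$, then $\beta_y\geq0$ for every $y\in Y$.
Hence
\begin{equation}\label{eq:final}
\cP_\lambda=\{\lambda+\tB\beta:\ \beta\geq0,\ \ \beta_y\geq0\text{ for all }y\in Y\}.
\end{equation}
By Lemma~\ref{lem:PL}, this set is a polyhedron, and it is cut out by finitely many seeds and rank two families.
It is bounded, because the inequality for the injective module $I_i$ implies $\beta_i\leq F_{I_i}[\lambda]$.

Changing the initial seed transforms $\cP_\lambda$ and all the $\cP_{\lambda,t}$ by one homeomorphism with finitely many linear pieces.
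This gives Theorem~\ref{thm:families} in general.
It also shows that $\cP_\lambda$ is a finite union of polytopes.
Being convex by Proposition~\ref{prop:ineq}, it is a polytope.
\end{proof}

\begin{example}
Let $Q$ have three arrows $1\to2$ and three arrows $2\to3$, and let the first three coordinates of $\lambda$ be $(2,2,-1)$.
Then $V$ is general of dimension $(1,1,1)$, and on the positive orthant
\[
f_V(v)=\max(0,\ v_3-3v_2,\ v_3-2v_2-2v_1).
\]
With $\sigma=(3+\sqrt5)/2$, consider the Kronecker vectors
\[
a_\pm=(1,\sigma^{\pm1},3\sigma^{\pm1}),\qquad b_\pm=(0,1,\sigma^{\pm1}).
\]
The cone they span lies in $\cZ$, so it contains no real Schur root.
Restrictions of rigid modules to subquivers are rigid, so the only real Schur root in the cone spanned by $a_+$, $a_-$, $S_3$ is $S_3$.
The rest of the orthant is covered by the three cones spanned by
\[
\{S_1,S_2,b_-,a_-\},\qquad\{S_1,a_-,S_3\},\qquad\{S_3,a_+,b_+\},
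\]
and $f_V$ is linear on each of them.
In \eqref{eq:final} we may therefore take $Y=\{S_1,S_2,S_3,a_\pm,b_\pm\}$.
\end{example}

\end{document}
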